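\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{cor}{Corollary}
\newcommand{\PP}{\mathbb P}
\newcommand{\NN}{\mathcal N}
\newcommand{\OO}{\mathcal O}
\newcommand{\ee}{\mathbf e}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\curl}{\operatorname{curl}}

\begin{document}

\title{Insensitizing the Navier--Stokes equations with one scalar control:\\ arbitrary regions and large forces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We look for controls that make the local kinetic energy of a viscous fluid with no-slip boundary conditions insensitive to perturbations of its initial state. We prove that they exist for any control region and any observation region, even disjoint ones, that one scalar control with a prescribed direction is enough in dimensions two and three, and that the external force need not be small. The fluid starts at rest and the force vanishes like $e^{-C/t}$ at $t=0$. In dimension three we also assume that some control produces a strong solution. The proof relies on the nonlinear coupling in the associated cascade system. We first obtain a superlinear decay estimate for the adjoint state, then iterate it, and finally handle large forces by fast oscillations.
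\end{abstract}

\section{Introduction}

Throughout, $\Omega$ is a bounded connected open subset of $\mathbb R^N$, $N\in\{2,3\}$, with $C^\infty$ boundary. We are given a time $T>0$, a unit vector $\ee$, and two nonempty open subsets of $\Omega$: the set $\omega$ where we act and the set $\OO$ where we observe. We write $Q=\Omega\times(0,T)$, $\Sigma=\partial\Omega\times(0,T)$ and
$$V=\{y\in H^1_0(\Omega)^N:\ \nabla\cdot y=0\},\qquad H=\text{the closure of $V$ in }L^2(\Omega)^N .$$
The fluid obeys
\begin{equation}\label{NS}
\begin{cases}
y_t-\Delta y+(y,\nabla)y+\nabla p=f+v\,\ee\,\one_\omega,\quad \nabla\cdot y=0&\text{in }Q,\\
y=0&\text{on }\Sigma,\\
y_{|t=0}=y^0+\tau\widehat y^0&\text{in }\Omega .
\end{cases}
\end{equation}
The force $f$ and the field $y^0$ are known, the small perturbation $\tau\widehat y^0$ is not, and the control $v$ is a \emph{scalar} function. A solution is \emph{strong} if it lies in $L^2(0,T;H^2(\Omega)^N\cap V)\cap H^1(0,T;H)$. Following J.-L. Lions \cite{Lions}, we say that $v$ insensitizes the sentinel
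\begin{equation}\label{J}
J_\tau(y)=\frac12\iint_{\OO\times(0,T)}|y|^2\,dx\,dt
\end{equation}
if $\partial_\tau J_\tau(y)|_{\tau=0}=0$ for every $\widehat y^0$.

Put $Dz=\nabla z+(\nabla z)^t$ and consider the cascade system
\begin{equation}\label{cascade}
\begin{cases}
w_t-\Delta w+(w,\nabla)w+\nabla p=f+v\,\ee\,\one_\omega,\quad\nabla\cdot w=0&\text{in }Q,\\
-z_t-\Delta z+\nabla q=(\one_\OO+Dz)\,w,\quad\nabla\cdot z=0&\text{in }Q,\\
w=z=0&\text{on }\Sigma,\\
w_{|t=0}=y^0,\quad z_{|t=T}=0&\text{in }\Omega,
\end{cases}
\end{equation}
where $\one_\OO$ is identified with $\one_\OO\,\mathrm{Id}$. This is the system of \cite{Gueye} with a different pressure $q$, because $(z,\nabla^t)w-(w,\nabla)z=\nabla(z\cdot w)-(Dz)w$. When $w$ is strong, the usual duality argument \cite{BF,Gueye} gives $\partial_\tau J_\tau(y)|_{\tau=0}=\int_\Omega z_{|t=0}\cdot\widehat y^0$. The problem is therefore to achieve $z_{|t=0}=0$. Our result is the following.

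\begin{theorem}\label{main}
Let $\omega$ and $\OO$ be arbitrary nonempty open subsets of $\Omega$ and let $y^0=0$. There is $C^\star>0$, depending only on $\Omega$, $\omega$, $\OO$ and $\ee$, with the following property. Let $T>0$ and $e^{C^\star/t}f\in L^2(Q)^N$. If $N=3$, assume also that the first equation of \eqref{cascade} has a strong solution on $[0,T]$ for at least one $v\in L^2(\omega\times(0,T))$. Then there are $v\in L^2(\omega\times(0,T))$ and a strong solution $(w,z)$ of \eqref{cascade} such that $z_{|t=0}=0$.

If $\|e^{C^\star/t}f\|_{L^2(Q)^N}$ is small enough, the additional assumption holds, and one can take
$\|v\|_{L^2}\le C\|e^{C^\star/t}f\|_{L^2(Q)^N}^{1/8}$, with $C$ independent of $f$.
\end{theorem}

\begin{rem}
The additional assumption for $N=3$ is necessary, since it is part of the conclusion. When the uncontrolled solution is strong, which is always so for $N=2$, the proof gives a control supported in an arbitrarily short initial time interval.
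\end{rem}

\begin{rem}
As in \cite{Gueye,CG}, we keep the hypothesis $y^0=0$. Already for the heat equation some initial data cannot be insensitized \cite{dT,dTZ}. The weight $e^{C^\star/t}$ has the order of the cost of fast null controls for the Stokes system \cite{CSL}, but we do not prove that it is optimal here.
\end{rem}

\begin{cor}
Under the assumptions of Theorem \ref{main}, the sentinel \eqref{J} can be insensitized by a single scalar control.
\end{cor}

We now compare this with earlier work. For heat equations, approximately insensitizing controls were obtained in \cite{BF} and exact ones in \cite{dT}. The Stokes system was treated by Guerrero \cite{Guerrero}. The first result for the Navier--Stokes equations is due to Gueye \cite{Gueye}. It requires $\omega\cap\OO\ne\emptyset$, a control with $N$ components, and smallness of $e^{C/t^m}f$ in $L^2$ with $m>5$. Carre\~no and Gueye \cite{CG} reduced the number of components to $N-1$, under the same geometric condition and a smallness condition of the same type. To our knowledge this is the best result so far; see \cite{CGG} for the Boussinesq system. In smooth domains, Theorem \ref{main} removes the geometric condition and the smallness condition, lowers the exponent $m$ to $1$, and uses one component instead of two when $N=3$.

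For disjoint regions, the results we know concern linear equations. They give approximate insensitization \cite{KdT}, or exact controllability of cascade systems under geometric control conditions \cite{AL} or in one dimension, where it may fail or require a minimal time \cite{ABGT}. The linearized system is also unsuited to a single scalar control when $N=3$: the Stokes system can be controlled with two components \cite{CFS}, but in general not with one \cite{LZ}.

For this reason we do not linearize. The term $(Dz)w$ in \eqref{cascade} couples the two equations inside $\omega$, provided $z$ is not a rigid motion there. A short oscillating pulse of the control creates such a $z$ through the pressure and leaves almost no trace afterwards. While it lasts, we act on $z$ through $(Dz)w$. Using a nonlinear coupling in this way is in the spirit of Coron's return method and of power series expansions \cite{Coron,CGR}. Compactly supported axisymmetric flows driven by one scalar force come from Coron and Lissy \cite{CL}. The time iteration follows Lebeau and Robbiano \cite{LR} (see also \cite{Marbach}). In the last section, the averaged effect of travelling waves is dual to the anisotropic kinetic alpha effect \cite{FSS}, we compute it with Tartar's oscillating test functions, and we use the convexification idea of Agrachev and Sarychev \cite{AS,Shirikyan}. The only result from control theory used in the proof is the spectral inequality of Chaves-Silva and Lebeau \cite{CSL}.

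Section 2 collects the tools. Section 3 proves the decay estimate and Section 4 iterates it, which settles the case of small forces. Section 5 completes the proof of Theorem \ref{main}.

\section{Technical results}

We choose coordinates in which $\ee$ is the $N$th basis vector, and write $x=(x',x_N)$. We denote by $\|\cdot\|$ the norm of $L^2(\Omega)$, by $\PP$ the Leray projector, and by $A$ the Stokes operator, with orthonormal eigenfunctions $e_j$ and eigenvalues $\mu_j$. We set $\NN(a,b)=\PP((a,\nabla)b)$. On a time interval that will be clear from the context, $L^pE$ means $L^p$ in time with values in $E$, and
$$X=L^\infty H\cap L^2V,\qquad Y=L^\infty V\cap L^2D(A)\cap H^1H,\qquad Z=L^4(L^\infty\cap W^{1,3}).$$
The space $Y$ embeds continuously in $Z$ and compactly in $L^4V$ and in $C^0H$. We have
\begin{equation}\label{bil}
\|\NN(a,b)\|_{L^2L^2}+\|\NN(b,a)\|_{L^2L^2}\le C\|a\|_Z\|b\|_{L^4V}.
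\end{equation}
If $z,\psi\in V$ and $u$ is smooth, divergence free and compactly supported, then
\begin{equation}\label{ipp}
\int_\Omega (Dz)u\cdot\psi=-\int_\Omega z\cdot\big[(\psi,\nabla)u+(u,\nabla)\psi\big].
\end{equation}
We also use that $\PP$ is bounded on each $H^j(\Omega)^N$ and that $H\cap H^1\subset D(A^{1/8})$ \cite{FM}. Hence
\begin{equation}\label{frac}
\|(e^{-tA}-\mathrm{Id})\PP g\|\le Ct^{1/8}\|g\|_{H^1}.
\end{equation}
The next lemma is standard; it follows from energy estimates, \eqref{bil} and the contraction principle \cite{Temam}.

\begin{lem}\label{stab}
Let $(s_0,s_1)\subset(0,T)$ and let $W$ be divergence free with $\|W\|_Z\le R$. There is $C_R=C(R,T,\Omega)$ such that the following holds.

(a) If $\|r_0\|_V+\|g\|_{L^2L^2}\le1/C_R$, the problem
$r_t+Ar+\NN(W,r)+\NN(r,W)+\NN(r,r)=\PP g$, $r(s_0)=r_0$,
has a unique solution in $Y$, and $(r_0,g)\mapsto r$ is $C_R$-Lipschitz.

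(b) The solutions of $-\zeta_t+A\zeta=\PP[(D\zeta)W+g]$ satisfy
$$\|\zeta\|_X\le C_R(\|\zeta(s_1)\|+\|g\|_{L^1L^2}),\qquad \|\zeta\|_Y\le C_R(\|\zeta(s_1)\|_V+\|g\|_{L^2L^2}).$$
\end{lem}

In particular, if $z$ and $\tilde z$ solve $-z_t+Az=\PP[(\one_\OO+Dz)W+g]$ with the same $g$ and with fields $W$ and $\tilde W$ respectively, then
\begin{equation}\label{lip}
\|z-\tilde z\|_X\le C_R\big(\|z(s_1)-\tilde z(s_1)\|+(1+\|\tilde z\|_X)\|W-\tilde W\|_Z\big).
\end{equation}

We distinguish two cases:
$$\text{(I)}\quad\omega\cap\OO\ne\emptyset,\qquad\qquad\text{(II)}\quad\omega\cap\OO=\emptyset .$$
Fix a ball $B$ with $\overline B\subset\omega$, contained in $\OO$ in case (I). In both cases $\one_\OO$ is constant on $B$. Multiples of a ball are concentric with it. Put $B'=\frac12B$ and fix a ball $B_2\Subset B'$.

\begin{lem}\label{pot}
There is a ball $B_1$ with $2B_1\Subset B'\setminus\overline{B_2}$ and the following properties.

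(a) For every nonempty open set $G\subset B_2$ there is $g\in C_c^\infty(G)^N$ such that $D\PP g$ has no zero in $\overline{B_1}$.

(b) In case (II) there is $\vartheta\in C_c^\infty(B_2)$ such that $Z_0=\PP(\one_\OO\PP(\vartheta\ee))$ is smooth in $B$ and $DZ_0$ has no zero in $\overline{B_1}$.
\end{lem}

\begin{proof}
Let $\phi\in L^2(\Omega)^N$ be supported in a closed ball $E\subset\Omega$, and write $\phi=\PP\phi+\nabla p$. The function $p$ is harmonic in the connected set $\Omega\setminus E$. If $\PP\phi$ vanishes on a nonempty open subset of $\Omega\setminus E$, then $p$ is constant outside $E$, and therefore
\begin{equation}\label{harm}
\int_\Omega\phi\cdot\nabla(x_1x_N)=0 .
\end{equation}

(b) Choose $\vartheta$ with $\int\vartheta=0$ and $\int x_1\vartheta\ne0$. Then \eqref{harm} fails for $\phi=\vartheta\ee$, so
$\int Z_0\cdot\vartheta\ee=\|\PP(\vartheta\ee)\|^2_{L^2(\OO)}>0$. Hence $Z_0$ is not constant in $B$. As it is the gradient of a harmonic function there, $DZ_0$ is analytic and not identically zero, and we can choose $B_1$. In case (I) any ball $B_1$ with $2B_1\Subset B'\setminus\overline{B_2}$ will do.

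(a) If $\phi\in L^2(2B_1)^N$ is orthogonal to $\PP g$ for all $g\in C_c^\infty(G)^N$, then $\PP\phi=0$ in $G$ and \eqref{harm} holds. So $\nabla(x_1x_N)$ is a limit in $L^2(2B_1)$ of fields $\PP g$. These are harmonic in $2B_1$, so the convergence holds in $C^1(\overline{B_1})$.
\end{proof}

The spectral inequality of \cite[Theorem 3.1]{CSL} states that, for every nonempty open $G\subset\Omega$, there is $C$ such that
\begin{equation}\label{spec}
\|\psi\|\le Ce^{C\sqrt\Lambda}\|\psi\|_{L^2(G)}\qquad\text{for all }\Lambda\ge1,\ \psi\in E_\Lambda:=\operatorname{span}\{e_j:\mu_j\le\Lambda\}.
\end{equation}
From now on $\beta=10^{-4}$.

\begin{lem}\label{imp}
There is $K_0\ge1$ such that, if $0<\ell\le1$ and $\ell\log(1/\eps)\ge K_0$, then for every $b\in H$ there is $h\in C_c^\infty(\frac12B_1)^N$ with
$$\|h\|_{C^1}\le\eps^{-\beta}\|b\|,\qquad\|e^{-\ell A}(b+\PP h)\|\le\eps^2\|b\|.$$
\end{lem}

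\begin{proof}
Let $0\le\chi\in C_c^\infty(\frac12B_1)$ equal $1$ on $\frac14B_1$, and let $\Lambda=3\ell^{-1}\log(1/\eps)$. By \eqref{spec} and the Lax--Milgram lemma, there is $\psi\in E_\Lambda$ such that $b+\PP(\chi\psi)\perp E_\Lambda$ and $\|\psi\|\le Ce^{C\sqrt\Lambda}\|b\|$. Take $h=\chi\psi$. It remains to note that $\|h\|_{C^1}\le C\Lambda^2\|\psi\|$, that $\sqrt\Lambda\le\sqrt{3/K_0}\,\log(1/\eps)$ and that $e^{-\ell\Lambda}=\eps^3$.
\end{proof}

Finally we describe flows that a scalar control can sustain. For a compactly supported scalar function $\varphi$, the field $\Pi\varphi=\nabla\partial_N\varphi-(\Delta\varphi)\ee$ is divergence free, and
\begin{equation}\label{pol}
(\partial_t+A)\Pi\varphi=-\PP\big((\partial_t-\Delta)\Delta\varphi\;\ee\big).
\end{equation}
Fix a nonzero radial function $\varphi_0\in C_c^\infty(\{|x|<1/8\})$ and put $U=\Pi\varphi_0$. We call $U((x-x_0)/\rho)$ an \emph{elementary field} if $\{|x-x_0|\le\rho/8\}\subset B$. For a symmetric matrix $M$ we set
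$$G_M(y)=\int MU(x)\cdot U(x+y)\,dx .$$

\begin{lem}\label{elem}
(a) We have $(U,\nabla)U=\nabla\pi+v_U\ee$, with $\pi$ and $v_U$ smooth and supported in $\{|x|\le1/8\}$.

(b) The map $M\mapsto G_M$ is injective. There is $\kappa>0$ such that every vector $p$ with $|p|\le\kappa|M|$ equals $\nabla G_M(y)$ for some $|y|\le1/4$.
\end{lem}

\begin{proof}
(a) The field $F=(U,\nabla)U$ commutes with the orthogonal maps that fix $\ee$. So $F_1$ is odd in $x_1$, and $\partial_2F_1=\partial_1F_2$ if $N=3$. Take $\pi=\int_{-\infty}^{x_1}F_1$ and $v_U=F_N-\partial_N\pi$.

(b) The Fourier transform of $G_M$ is $|\widehat\varphi_0(\xi)|^2Md(\xi)\cdot d(\xi)$, where $d(\xi)=|\xi|^2\ee-\xi_N\xi$. The function $\widehat\varphi_0$ is analytic and the directions of the vectors $d(\xi)$ fill an open set. This proves injectivity, hence $\max|G_M|\ge\kappa|M|$ for some $\kappa>0$. Since $G_M=0$ for $|y|\ge1/4$, if $M\neq0$ and $|p|\le\kappa|M|$ the function $G_M(y)-p\cdot y$ has an extremum in the interior of $\{|y|\le1/4\}$.
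\end{proof}

\section{Decay estimate}

We set
\begin{equation}\label{const}
K=4K_0/\beta,\qquad C^\star=6K,\qquad\eps(s)=e^{-K/s},\qquad s'=\frac s{1+\beta},
\end{equation}
so that $\eps(s')=\eps(s)^{1+\beta}$. In this section and the next one, $C$ depends only on $\Omega$, $\omega$, $\OO$ and $\ee$, unless otherwise stated.

\begin{theorem}\label{step}
There is $\bar s\in(0,1]$ with the following property. Let $s\le\bar s$ and $\eps=\eps(s)$. Assume that $\|f\|_{L^2(0,s;L^2)}\le\eps^2$ and let $b\in H$, $\|b\|\le\eps$. Then there is a control $v$, supported in $\omega\times[s',s]$, such that the solution on $(0,s)$ of
$$w_t+Aw+\NN(w,w)=\PP(f+v\ee),\quad w(0)=0,\qquad -z_t+Az=\PP[(\one_\OO+Dz)w],\quad z(s)=b,$$
satisfies
$$\|v\|_{L^2L^2}\le\eps^{1/8},\qquad\|w(s)\|_V\le\eps^{5/4},\qquad\|z(s')\|\le\eps^{1+8\beta}.$$
\end{theorem}

In the proof $s$ is small and we use the notation
$$t_*=\frac{s+s'}2,\qquad\ell=\frac{s-s'}2,\qquad\lambda=\eps^{10\beta}=\eps^{1/1000},\qquad n=3000 .$$
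Then $\ell\log(1/\eps)\ge K_0$. In particular, powers of $1/\ell$ are negligible compared with any negative power of $\eps$.

The control will act on $z$ through a symmetric matrix field $M(x,t)$ such that, for some fixed $c_0>0$,
\begin{equation}\label{M}
\|\partial_t^jM(t)\|_{C^1(\overline{B_1})}\le C\lambda^{-j}\quad(0\le j\le n),\qquad|M(x,t_*)|\ge c_0\quad\text{on }\overline{B_1}.
\end{equation}
In case (I) we take $M=\mathrm{Id}$. In case (II) such a field has to be created, which is done in the first subsection. The second subsection shows how to use it.

\subsection{Creating a coupling in $\omega$}

\begin{prop}\label{pulse}
In case (II) there are a control $\widehat v$ supported in $B\times[s',s]$ and fields $\widehat w$, $\bar z$ on $(0,s)$ such that
$$\widehat w_t+A\widehat w=\PP(\widehat v\ee),\quad\widehat w(0)=0,\qquad-\bar z_t+A\bar z=\PP(\one_\OO\widehat w),$$
the field $M=D\bar z$ satisfies \eqref{M}, and
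\begin{gather}
\|\widehat v\|_{L^2L^2}+\|\widehat w\|_Y+\|\bar z\|_{L^2V}\le C\lambda^{-3},\label{p1}\\
\|\widehat w(s)\|_V+\|\bar z(s)\|+\|\bar z(s')\|+\|\widehat w\|_{L^\infty C^1(\overline{B_1})}\le C\eps^2.\label{p2}
\end{gather}
\end{prop}

\begin{proof}
Take $\Phi\in C_c^\infty(-1,1)$ with $\Phi(0)=1$, orthogonal to the polynomials of degree less than $n$. Let $\mathcal F\Phi$ be its Fourier transform. With $\vartheta$ as in Lemma \ref{pot}, put
$$m_1(\xi)=\xi^2(i\xi+A)^{-1}\PP(\vartheta\ee),\qquad m_2(\xi)=(-i\xi+A)^{-1}\PP(\one_\OO m_1(\xi)),$$
and, for $t\in\mathbb R$,
$$(\bar w,\bar z)(t)=\frac1{2\pi}\int_{\mathbb R}e^{i\xi(t-t_*)}\,(m_1,m_2)(\xi)\,\lambda\,\mathcal F\Phi(\lambda\xi)\,d\xi .$$
Then $\bar w$ is the Stokes flow generated from rest by the force $-\lambda^{-2}\Phi''((t-t_*)/\lambda)\vartheta\ee$, and $-\bar z_t+A\bar z=\PP(\one_\OO\bar w)$. With $\langle\xi\rangle=1+|\xi|$, the spectral theorem gives
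$$\|m_1^{(j)}\|_V\le C\langle\xi\rangle^{2-j},\qquad\|m_2^{(j)}\|\le C\langle\xi\rangle^{-j},\qquad\|m_2\|_V\le C\langle\xi\rangle,$$
and $m_2(\xi)\to Z_0$ in $L^2$ as $|\xi|\to\infty$. In particular $\|\bar w\|_Y+\|\bar z\|_{L^2V}\le C\lambda^{-3}$, and $\bar z(t_*)\to Z_0$ in $H$ as $\lambda\to0$. Since $\mathcal F\Phi$ vanishes to order $n$ at $0$, integrating by parts $n$ times in $\xi$ yields
$$\|\bar w(t)\|_V+\|\bar z(t)\|\le C\lambda^{-2}(\lambda/\ell)^n\le C\eps^2\qquad\text{for }|t-t_*|\ge\ell .$$

Next we need interior bounds. The function $\varpi=\curl m_2$ solves $(-i\xi-\Delta)\varpi=0$ in $B$, and $\varpi=\curl m_1$ solves $(i\xi-\Delta)\varpi=0$ in $B\setminus\overline{B_2}$. For a cut-off function $\chi$, multiplication by $\chi^2\overline\varpi$ gives
$$|\xi|\,\|\chi\varpi\|^2+\|\chi\nabla\varpi\|^2\le C\|\varpi\nabla\chi\|^2 .$$
We iterate this inequality and apply it to the derivatives of $\varpi$. It follows that all Sobolev norms of $\curl m_1$ and $\curl m_2$ on $2B_1$ decay faster than any power of $\langle\xi\rangle$. As $\nabla\cdot m_2=0$, interior elliptic estimates show that $m_2$ is bounded in $C^3(\overline{B_1})$. This gives the upper bounds in \eqref{M}, and also $D\bar z(t_*)\to DZ_0$ uniformly on $\overline{B_1}$, whence the lower bound. Moreover $\|\curl\bar w(t)\|_{H^3(2B_1)}\le C\lambda^n$ for all $t$.

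It remains to remove $\bar w$ from $B_1$. Let $\bar w=\nabla\theta+\bar w'$ be the Helmholtz decomposition in $2B_1$, where $\theta$ has mean zero. Then $\theta$ is harmonic, $\|\theta\|_{H^1}\le C\|\bar w\|$, and $\|\bar w'\|_{H^4}\le C\|\curl\bar w\|_{H^3(2B_1)}\le C\lambda^n$. Place the origin at the centre of $B_1$ and define, on $\frac32B_1$,
$$\varphi=\int_0^{x_N}\theta(x',\sigma)\,d\sigma+\varphi_1(x'),\qquad\Delta\varphi_1=-\partial_N\theta(x',0),$$
where $\varphi_1$ is the Newtonian potential of a fixed cut-off of the right-hand side. Then $\Delta\varphi=0$ and $\partial_N\varphi=\theta$, so that $\Pi\varphi=\nabla\theta$. Let $\chi\in C_c^\infty(\frac32B_1)$ equal $1$ near $\overline{B_1}$, and set $\widehat w=\bar w-\Pi(\chi\varphi)$. The map $\bar w(t)\mapsto\chi\varphi(t)$ is linear, independent of $t$, and bounded from $L^2$ to every $C^j$. By \eqref{pol}, $\widehat w$ is generated by a scalar control and \eqref{p1} holds. Finally $\widehat w=\bar w'$ on $\overline{B_1}$ and $\widehat w=\bar w$ on $\OO$, which completes the proof.
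\end{proof}

\subsection{Acting on $z$ and conclusion}

\begin{prop}\label{bracket}
Let $M$ satisfy \eqref{M}. Let $\eps\le c\le\eps^{1/3-\beta}$ and $g\in C_c^\infty(\frac12B_1)^N$ with $\|g\|_{C^1}\le c$. There are smooth $u$ and $v_u$, compactly supported in $B_1\times(t_*,s)$, such that $\nabla\cdot u=0$,
$$u_t+Au+\NN(u,u)=\PP(v_u\ee),\qquad\|u\|_Y+\|v_u\|_{L^2L^2}\le C\eps^{0.14},$$
and the solution of $-\zeta_t+A\zeta=\PP[(M+D\zeta)u]$, $\zeta(s)=0$, satisfies
$$\|\zeta\|_X\le C,\qquad\|\zeta(s')-e^{-\ell A}\PP g\|\le C\ell^{-2}\lambda c .$$
\end{prop}

\begin{proof}
\emph{Construction.} Fix $\phi_1,\phi_2\in C_c^\infty(0,1)$ with disjoint supports, both orthogonal to the polynomials of degree less than $n$, such that the functions $\Phi_j(\sigma)=\int_\sigma^1\phi_j$ satisfy $\int\phi_1\Phi_2=1$. To obtain them, take $\phi_2$ supported in two disjoint intervals, with a nonzero integral on each. Then $\Phi_2$ does not coincide with a polynomial outside the support of $\phi_2$, so $\phi_1$ exists. We have $\int\phi_j\Phi_j=0$ and $\int\phi_2\Phi_1=-1$.

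Put $\nu=\lambda^{16}$, $M_*=M(\cdot,t_*)$ and $\gamma^2=c\lambda/(2\kappa c_0)$, so that $\gamma\le C\eps^{1/6}$. Let $x_m$ be the centres of those cubes of a grid of mesh $\lambda$ that meet $\frac12B_1$. By Lemma \ref{elem}(b) there are points $y_m$, $|y_m|\le1/4$, with
\begin{equation}\label{ym}
2\gamma^2\lambda^{-1}\nabla G_{M_*(x_m)}(y_m)=g(x_m).
\end{equation}
With $\sigma=(t-t_*)/\nu$, define
$$u_1=\gamma\sum_mU\Big(\frac{x-x_m}\lambda\Big),\quad u_2=\gamma\sum_mU\Big(\frac{x-x_m}\lambda+y_m\Big),\quad u=\frac{\phi_1(\sigma)u_1+\phi_2(\sigma)u_2}\nu .$$
At each time, $u$ is a combination of elementary fields with disjoint supports. So \eqref{pol} and Lemma \ref{elem}(a) provide $v_u$, and $\|u\|_Y+\|v_u\|_{L^2L^2}\le C\gamma\nu^{-3/2}\le C\eps^{0.14}$.

\emph{Expansion.} Let $\mathcal Tk(t)=\int_t^se^{-(r-t)A}\PP k(r)\,dr$, and write $\zeta=\zeta_1+\zeta_2+\zeta_3$ with $\zeta_1=\mathcal T(Mu)$ and $\zeta_2=\mathcal T((D\zeta_1)u)$. We have $\|u\|_{L^1L^2}\le C\gamma$ and $\|u\|_{L^2L^\infty}\le C\gamma\nu^{-1/2}$. By Lemma \ref{stab}(b),
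$$\|\zeta_1\|_X\le C\gamma,\qquad\|\zeta_2\|_X\le C\gamma^2\nu^{-1/2},\qquad\|\zeta_3\|_X\le C\gamma^3\nu^{-1}\le C\lambda c .$$
Let $\psi_0\in H$ with $\|\psi_0\|=1$, and put $\psi(t)=e^{-(t-s')A}\psi_0$ and $\psi_*=\psi(t_*)$. For $t\ge t_*$ we have $\|\partial_t^j\psi\|_{C^1}\le C\ell^{-j-2}$. A Taylor expansion of $M\psi$ in time and the vanishing moments of $\phi_j$ give
$$|(\zeta_1(s'),\psi_0)|=\Big|\iint Mu\cdot\psi\Big|\le C\gamma\ell^{-2}(\nu/\lambda)^n\le C\ell^{-2}\lambda c .$$

\emph{The quadratic term.} By \eqref{frac} and \eqref{M}, for $0\le\sigma\le1$,
$$\Big\|\zeta_1(t)-\sum_{j=1}^2\Phi_j(\sigma)\PP(M_*u_j)\Big\|\le C\gamma\Big(\frac\nu\lambda+\frac{\nu^{1/8}}\lambda\Big)\le C\gamma\lambda .$$
We insert this in $(\zeta_2(s'),\psi_0)=\iint(D\zeta_1)u\cdot\psi$, written as in \eqref{ipp}, and replace $\psi$ by $\psi_*$. With $L_j=(\psi_*,\nabla)u_j+(u_j,\nabla)\psi_*$, which satisfies $\|L_j\|\le C\gamma\lambda^{-1}\ell^{-2}$, we get
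$$(\zeta_2(s'),\psi_0)=\int\PP(M_*u_1)\cdot L_2-\int\PP(M_*u_2)\cdot L_1+O(\gamma^2\ell^{-2}).$$
The field $L_j-2(u_j,\nabla)\psi_*$ is divergence free and compactly supported, and $\|(u_j,\nabla)\psi_*\|\le C\gamma\ell^{-2}$. With an error of the same order, we may therefore drop $\PP$, replace $L_j$ by $(\psi_*,\nabla)u_j$, and freeze $M_*$ and $\psi_*$ at the centre of each cube. By \eqref{ym},
\begin{align*}
(\zeta_2(s'),\psi_0)&=2\gamma^2\lambda^{N-1}\sum_m\psi_*(x_m)\cdot\nabla G_{M_*(x_m)}(y_m)+O(\gamma^2\ell^{-2})\\
&=\lambda^N\sum_m g(x_m)\cdot\psi_*(x_m)+O(\gamma^2\ell^{-2})=\int g\cdot\psi_*+O(\lambda c\,\ell^{-2}).
\end{align*}
Since $\int g\cdot\psi_*=(e^{-\ell A}\PP g,\psi_0)$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{step}]
Lemma \ref{imp}, applied to $e^{-\ell A}b$, gives $h$ with $\|h\|_{C^1}\le\eps^{1-\beta}$ and
\begin{equation}\label{hh}
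\|e^{-2\ell A}b+e^{-\ell A}\PP h\|\le\eps^3 .
\end{equation}
In case (I), let $\alpha=1$, $M=\mathrm{Id}$, and let $\widehat v$, $\widehat w$, $\bar z$ be zero. In case (II), let $\alpha=\eps^{2/3}$ and use Proposition \ref{pulse}. Apply Proposition \ref{bracket} with $g=h/\alpha$ and $c=\eps^{1-\beta}/\alpha$, and set $v=\alpha\widehat v+v_u$. Then $\|v\|_{L^2L^2}\le C\eps^{0.14}$.

The field $\alpha\widehat w+u$ solves the equation for $w$ up to the error
$$\alpha^2\NN(\widehat w,\widehat w)+\alpha\NN(\widehat w,u)+\alpha\NN(u,\widehat w)-\PP f .$$
By \eqref{p1} and \eqref{p2}, its norm in $L^2L^2$ is at most $C\eps^{1.3}$. Lemma \ref{stab}(a) gives $w=\alpha\widehat w+u+r$ with $\|r\|_Y\le C\eps^{1.3}$. Hence $\|w(s)\|_V\le C\eps^{1.3}$ and $\|w\|_Y\le C\eps^{0.14}$.

Now write $z=z_1+\alpha\bar z+\alpha\zeta+z_2$, where $z_1(t)=e^{-(s-t)A}b$. In both cases $z_2(s)=-\alpha\bar z(s)$ and
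$$-\partial_tz_2+Az_2=\PP\big[(Dz_2)w+\one_\OO r+(Dz_1)w+\alpha D(\bar z+\zeta)(\alpha\widehat w+r)\big].$$
The last three terms are bounded by $C\eps^{1.14}$ in $L^1L^2$, so $\|z_2\|_X\le C\eps^{1.14}$. Together with \eqref{hh}, \eqref{p2} and Proposition \ref{bracket}, this gives
$$\|z(s')\|\le C\eps^{1.14}+C\ell^{-2}\lambda\eps^{1-\beta}\le C\ell^{-2}\eps^{1+9\beta}.$$
The three estimates of the theorem follow for $s$ small.
\end{proof}

\section{Null controllability near the initial time}

We now iterate Theorem \ref{step} on intervals that accumulate at $t=0$. Each step slightly changes $w$ at later times, and hence the value of $z$ that it was designed to cancel. We keep track of this by treating everything after a fixed time $t_1$ as a map $\Psi:w(t_1)\mapsto z(t_1)$.

Let $e^{C^\star/t}f\in L^2(Q)^N$. Choose $\delta_0>0$ such that, on a time interval of length at most $1$, any force of norm at most $2\delta_0$ in $L^2L^2$ generates from rest a solution of norm at most $1$ in $Y$. Choose $\bar t\le\min(\bar s,T/4)$ such that
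$$\|f\|_{L^2(0,t;L^2)}\le\eps(t)^2\le\delta_0\qquad\text{for }t\le\bar t,$$
and small enough to absorb the constants $C$ below. Fix $t_1\le\bar t$. For a control $v$ on $(0,t_1)$ with $\|v\|_{L^2L^2}<\delta_0$ and for $b\in H$, let $w[v]$ and $z[v,b]$ solve the equations of \eqref{cascade} on $(0,t_1)$ with $w(0)=0$ and $z(t_1)=b$.

We say that $(a,b)\in V\times H$ is \emph{attainable} if there are times $s_j\to0$ and controls $v_j$, vanishing for $t<s_j$ and converging in $L^2L^2$ to some $v$ with $\|v\|_{L^2L^2}<\delta_0$, such that
\begin{equation}\label{att}
\|w[v_j](t_1)-a\|_V+\|z[v_j,b](s_j)\|=o(\eps(s_j)).
\end{equation}
By Lemma \ref{stab} and \eqref{lip}, we then have
\begin{equation}\label{exact}
w[v](t_1)=a,\qquad z[v,b](0)=0 .
\end{equation}

\begin{prop}\label{iter}
Let $s_0\le t_1$ and $\eps_0=\eps(s_0)$. Let $v_0$ vanish for $t<s_0$, with $\|v_0\|_{L^2L^2}<\delta_0-2\eps_0^{1/8}$, and put $a_0=w[v_0](t_1)$. Let $\Psi$ map the ball $\{\|a-a_0\|_V\le\eps_0\}$ to $H$, with supremum and Lipschitz constant at most $\eps_0^{-1/5}$. If
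$$\|z[v_0,\Psi(a_0)](s_0)\|\le\eps_0,$$
then this ball contains a point $a$ such that $(a,\Psi(a))$ is attainable, with $\|v-v_0\|_{L^2L^2}\le2\eps_0^{1/8}$.
\end{prop}

\begin{proof}
Put $s_{j+1}=s_j'$ and $\eps_j=\eps(s_j)$. Suppose that $v_j$ has been constructed, vanishes for $t<s_j$, and satisfies $\|z[v_j,b_j](s_j)\|\le\eps_j$, where $a_j=w[v_j](t_1)$ and $b_j=\Psi(a_j)$. Let $v_{j+1}-v_j$ be the control given by Theorem \ref{step} for $s=s_j$ and $b=z[v_j,b_j](s_j)$.

We have $\|w[v_j](s_j)\|_V\le C\eps_j^2$ and $\|w[v_{j+1}](s_j)\|_V\le\eps_j^{5/4}$, and the two controls agree after $s_j$. Therefore
$$\|a_{j+1}-a_j\|_V\le\|w[v_{j+1}]-w[v_j]\|_{Y(s_j,t_1)}\le C\eps_j^{5/4}.$$
For $\bar t$ small, $\sum_jC\eps_j^{5/4}\le\eps_0$ and $\sum_j\eps_j^{1/8}\le2\eps_0^{1/8}$. So $a_{j+1}$ stays in the ball and $\|v_{j+1}\|_{L^2L^2}<\delta_0$. By \eqref{lip},
$$\|z[v_{j+1},b_{j+1}](s_j)-z[v_j,b_j](s_j)\|\le C\eps_0^{-1/5}\eps_j^{5/4}\le C\eps_j^{1.05}.$$
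Theorem \ref{step} and Lemma \ref{stab}(b) now give
$$\|z[v_{j+1},b_{j+1}](s_{j+1})\|\le\eps_j^{1+8\beta}+C\eps_j^{1.05}\le\eps_{j+1}^{1+\beta},$$
and the induction continues. The sequences $v_j$ and $a_j$ converge, and the limit $a$ satisfies $\|a_j-a\|_V\le C\eps_j^{5/4}$. Thus $\|b_j-\Psi(a)\|\le C\eps_j^{1.05}$, and \eqref{att} holds with $b=\Psi(a)$.
\end{proof}

This already proves the last assertion of Theorem \ref{main}. Indeed, let $\eta=\|e^{C^\star/t}f\|_{L^2(Q)^N}$ be small and positive; note that $\bar t$ can be chosen uniformly for $\eta\le1$. The uncontrolled system has a strong solution, with $\|z\|_X\le C_1\eta$ for some $C_1$ depending on $T$. Choose $t_1=s_0$ with $\eps(s_0)=C_1\eta$. Take $v_0=0$, and let $\Psi$ be the map $w(t_1)\mapsto z(t_1)$ defined by the uncontrolled system on $(t_1,T)$. Proposition \ref{iter} and \eqref{exact} give the result.

For large forces we shall use the following stability property.

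\begin{prop}\label{transfer}
Let $(a,b)$ be attainable. Let $\Psi_m$ be maps from a fixed ball of $V$ centred at $a$ to $H$, with a common Lipschitz constant, such that $\Psi_m(a)\to b$. Then for large $m$ there are points $a_m$, tending to $a$, such that $(a_m,\Psi_m(a_m))$ is attainable.
\end{prop}

\begin{proof}
Let $v_j$ and $s_j$ be as in \eqref{att} and put $\tilde a_j=w[v_j](t_1)$. Then
$$\|z[v_j,\Psi_m(\tilde a_j)](s_j)\|\le o(\eps(s_j))+C\|\Psi_m(a)-b\|,$$
where the first term does not depend on $m$. So for every large $j$ and all $m\ge m(j)$, Proposition \ref{iter} applies with $(v_j,s_j)$ in place of $(v_0,s_0)$. It gives a point within distance $2\eps(s_j)$ of $a$. We conclude by letting $j$ tend to infinity slowly with $m$.
\end{proof}

\section{Insensitizing controls for the Navier--Stokes system}

We now prove Theorem \ref{main} for forces of any size. Constants may depend on $f$ and $T$.

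Suppose that a control $v^0$ gives a strong solution. By Lemma \ref{stab}(a), so does $v^0\one_{\{t>t_2\}}$ for small $t_2>0$, and we may include this term in $f$. Hence we can assume that \eqref{cascade} has a strong solution $(w^0,z^0)$ for $v=0$. We can also assume that $z^0(0)\ne0$, since otherwise there is nothing to prove. For small $t$,
\begin{equation}\label{flat}
\|w^0\|_{Y(0,t)}\le Ce^{-C^\star/t}.
\end{equation}

\begin{lem}\label{anal}
The distribution $\Delta z^0(0)$ does not vanish identically in $B_2$.
\end{lem}

\begin{proof}
By Duhamel's formula and \eqref{flat}, $\|z^0(0)-e^{-tA}z^0(t)\|\le Ce^{-C^\star/t}$. Write $z^0(0)=\sum c_je_j$ and take $t=\Lambda^{-1/2}$. We obtain $\sum_{\mu_j\ge\Lambda}c_j^2\le Ce^{-2\sqrt\Lambda}$. Therefore $\sum c_j\cosh(\sigma\sqrt{\mu_j})\,e_j$ converges in $V$ for $|\sigma|\le1/2$, and its curl is harmonic in $(\sigma,x)$. It follows that $\curl z^0(0)$, and hence $\Delta z^0(0)$, is analytic in $\Omega$. If $\Delta z^0(0)$ vanished in $B_2$, then $z^0(0)\in V$ would be harmonic in $\Omega$, hence zero.
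\end{proof}

We shall construct an attainable pair $(a,\Psi(a))$ for a fictitious system on $(t_1,T)$. We then replace that system, in three stages, by the true one, using Proposition \ref{transfer} at each stage.

For a field $W$ and a source $G$ on $(t_1,T)$, we denote by $\mathcal Z(W,G)$ the value at $t_1$ of the solution of
\begin{equation}\label{ZW}
-z_t+Az=\PP[(\one_\OO+Dz)W+G],\qquad z(T)=0 .
\end{equation}

\subsection{A jump of the adjoint state}

For $a$ near $a_0=w^0(t_1)$, let $S(a)$ be the uncontrolled strong solution on $(t_1,T)$ with $S(a)(t_1)=a$. By Lemma \ref{stab}(a), $S$ is Lipschitz with values in $Y$ on a ball of $V$ centred at $a_0$. The radius and the constant do not depend on $t_1$.

Fix a linear operator $\mathcal E$ on $H$, bounded for the $L^2$, $H^1$ and $H^2$ norms, such that $\mathcal Ey$ is divergence free, supported in a fixed compact subset of $B$, equal to $y$ in $B'$, and orthogonal to the rigid motions. To construct it, cut off $y$ and correct the divergence with Bogovski\u{\i}'s operator in the shell $B\setminus\overline{B'}$ \cite[Section III.3]{Galdi}. The result has mean zero. Then cancel its angular momentum by adding a combination of fixed divergence-free fields supported in the shell.

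Let $\chi\in C_c^\infty(t_1,3t_1)$, $0\le\chi\le1$, equal $1$ near $2t_1$, and set
$$W(a)=S(a)-\chi(t)\,\mathcal ES(a).$$
This field vanishes in $B'$ for $t$ near $2t_1$. It is a Lipschitz function of $a$ with values in $Z$, uniformly in $t_1$. Let $z_*(a)$ be the value at $2t_1$ of the solution of \eqref{ZW} with $W=W(a)$ and $G=0$.

Put $\eps=\eps(t_1)$ and let $h$ be given by Lemma \ref{imp} with $\ell=t_1$ and $b=z_*(a_0)$. Define
$$\Psi^1(a)=\mathcal Z(W(a),h\,\delta_{t=2t_1}).$$
This means that $z$ jumps from $z_*(a)$ to $z_*(a)+\PP h$ when $t$ decreases through $2t_1$. We have $\|h\|\le C\eps^{-\beta}$, so the supremum and the Lipschitz constant of $\Psi^1$ are at most $C\eps^{-\beta}$, by \eqref{lip}. By \eqref{flat} and \eqref{const}, $\|W(a_0)\|_{Z(t_1,3t_1)}\le C\eps^2$. Duhamel's formula and Lemma \ref{imp} then give $\|\Psi^1(a_0)\|\le C\eps^{2-\beta}$.

Hence, for small $t_1$, Proposition \ref{iter} applies with $s_0=t_1$ and $v_0=0$. It gives $a^1$ such that $\|a^1-a_0\|_V\le\eps$ and $(a^1,\Psi^1(a^1))$ is attainable. The field $z_*=z_*(a^1)$ satisfies $\|z_*-z^0(2t_1)\|\le C\eps$, so it tends to $z^0(0)$ as $t_1\to0$. By Lemma \ref{anal} we can fix $t_1$, once and for all, so that
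\begin{equation}\label{nd}
\Delta z_*\not\equiv0\quad\text{in }B_2 .
\end{equation}
The field $z_*$ is smooth in $B'$, because $\curl z$ solves the backward heat equation in $B'$ for $t$ slightly larger than $2t_1$.

\subsection{From the jump to a source dominated by the coupling}

\begin{lem}\label{path}
There is a continuous piecewise affine path $\Gamma:[0,1]\to C_c^\infty(B')^N$ from $0$ to $h$ such that, on each closed segment of the path, the matrix $\one_\OO+Dz_*+D\PP\Gamma(\theta)$ has no zero in the support of $\Gamma'$.
\end{lem}

\begin{proof}
In case (I) this matrix has trace $N$, and we take $\Gamma(\theta)=\theta h$.

In case (II) put $F_\theta=Dz_*+\theta D\PP h$. In $B_2$ we have $\nabla\cdot F_\theta=\Delta z_*$, so $F_\theta\not\equiv0$ there, by \eqref{nd}. We can therefore divide $[0,1]$ into finitely many closed intervals, on each of which $F_\theta$ has no zero in the closure of a fixed ball $G\Subset B_2$. Consider one such interval. By Lemma \ref{pot}(a) there is $g\in C_c^\infty(G)^N$ with $\mu:=\min_{\overline{B_1}}|D\PP g|>0$. After multiplying $g$ by a small number, we also have $|D\PP g|\le\frac12|F_\theta|$ on $\overline G$.

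Using a fixed cut-off function of $|F_\theta|^2/\mu^2$, split $h=h_1+h_2$ so that $|F_\theta|\ge\mu/4$ on the support of $h_1$ and $|F_\theta|\le\mu/2$ on the support of $h_2$. The fields $h_1$ and $h_2$ are bounded in $C^3$, uniformly in $\theta$. To go from $\theta h$ to $(\theta+d)h$, add successively
$$d\,h_1,\qquad g,\qquad d\,h_2,\qquad-g .$$
Along these four segments and on the corresponding supports, the norm of the matrix is at least $\mu/4$, $\frac12|F_\theta|$, $\mu/2$ and $\frac12|F_\theta|$ respectively, up to an error $O(d)$ that is uniform in $\theta$. Finitely many steps with $d$ small give the path.
\end{proof}

Let $h_\delta(t)=\delta^{-1}\Gamma'((2t_1-t)/\delta)$ for $2t_1-\delta<t<2t_1$, and $h_\delta(t)=0$ otherwise. These sources are bounded in $L^1H^j$ for every $j$. So the maps $\Psi_\delta(a)=\mathcal Z(W(a),h_\delta)$ are uniformly Lipschitz, and $\Psi_\delta(a^1)\to\Psi^1(a^1)$ as $\delta\to0$. Proposition \ref{transfer} gives attainable pairs $(a_\delta,\Psi_\delta(a_\delta))$ with $a_\delta\to a^1$. Let $z_\delta$ be the corresponding solution of \eqref{ZW}. By Duhamel's formula,
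\begin{equation}\label{conv}
z_\delta(2t_1-\delta\theta)\to z_*+\PP\Gamma(\theta)\quad\text{in }H,\text{ uniformly for }\theta\in[0,1].
\end{equation}
In $B'$ and for $t$ in a fixed neighbourhood of $2t_1$, $\curl z_\delta$ solves the backward heat equation with source $\curl h_\delta$, and it is bounded in $L^2L^2$. By interior regularity and $\nabla\cdot z_\delta=0$, the fields $z_\delta(t)$, for $t$ near $2t_1$, are bounded in $C^2$ on compact subsets of $B'$. So \eqref{conv} holds in $C^1$ on these subsets. By Lemma \ref{path} we can fix $\delta$ so that, for some constant $C$,
\begin{equation}\label{dom}
|h_\delta|\le C\,|\one_\OO+Dz_\delta|\quad\text{a.e.}
\end{equation}
We write $a^2=a_\delta$.

\subsection{From the source to travelling waves}

Take two finite sets of unit vectors such that no nonzero quadratic form vanishes on either set, and no vector of the first is parallel to a vector of the second. To each of these vectors $d$, associate the elements of a basis of $d^\perp$ and their opposites. This gives a finite list of pairs $(d_j,\xi_j)$ with $\xi_j\perp d_j$. We rescale the $\xi_j$ so that their lengths are all different.

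For every symmetric $M\ne0$ there are two nonparallel vectors $d$, $d'$ in the list for which $|Md\cdot d|$ and $|Md'\cdot d'|$ are at least $|M|/C$, and then $d^\perp+d'^\perp=\mathbb R^N$. Consequently, by \eqref{dom}, $z_\delta$ solves
\begin{equation}\label{eff}
-z_t+Az=\PP\Big[(\one_\OO+Dz)W(a)+\sum_jc_j\,\big((\one_\OO+Dz)d_j\cdot d_j\big)\,\xi_j\Big],\qquad z(T)=0,
\end{equation}
with $a=a^2$ and with bounded measurable functions $c_j\ge0$, compactly supported in $B'\times(t_1,3t_1)$. For bounded coefficients $c_j$, the energy estimate shows that \eqref{eff} is well posed in $X$. It also shows that the solution is continuous with respect to bounded a.e.\ convergence of the $c_j$.

Let $\mathcal C=\nabla\nabla\cdot-\Delta$ and $\theta_j=k\,\xi_j\cdot x-k^2|\xi_j|^2t$. For $\gamma_j\in C_c^\infty(B'\times(t_1,3t_1))$, put
$$u_k=k^{-3/2}\sum_j|\xi_j|^{-2}\,\mathcal C(\gamma_jd_j\cos\theta_j).$$
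This field is divergence free and orthogonal to the rigid motions.

\begin{lem}\label{waves}
Assume that $|\gamma_j|\le R$. For $k$ large enough, depending on the $\gamma_j$, the map $a\mapsto\mathcal Z(W(a)+u_k,0)$ is Lipschitz, with a constant that depends on the $\gamma_j$ only through $R$ and does not depend on $k$. As $k\to\infty$, it converges pointwise to the value at $t_1$ of the solution of \eqref{eff} with $c_j=\gamma_j^2/(4|\xi_j|^2)$.
\end{lem}

\begin{proof}
\emph{Uniform bounds.} Here the constants depend on the $\gamma_j$ only through $R$. For large $k$ we have $\|u_k\|_\infty\le Ck^{1/2}$ and $u_k=\sum_l\partial_lU_l$, where the $U_l$ are compactly supported and $\|U_l\|_\infty\le Ck^{-1/2}$. Let $W=W(a)$ and let $\zeta$ solve $-\zeta_t+A\zeta=\PP[(D\zeta)(W+u_k)+G]$, $\zeta(T)=0$. An integration by parts gives $|\int(D\zeta)u_k\cdot\zeta|\le Ck^{-1/2}\|A\zeta\|\|\zeta\|$. Testing the equation with $\zeta$ and with $A\zeta$, we get
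\begin{align*}
-\tfrac d{dt}\|\zeta\|^2+\|\nabla\zeta\|^2&\le Ck^{-1/2}\|A\zeta\|\|\zeta\|+C\|W\|_\infty^2\|\zeta\|^2+2|(G,\zeta)|,\\
-\tfrac d{dt}\|\nabla\zeta\|^2+\|A\zeta\|^2&\le(C_1k+C\|W\|_\infty^2)\|\nabla\zeta\|^2+C\|G\|^2 .
\end{align*}
Divide the second line by $2C_1k$ and add it to the first. Young's and Gronwall's inequalities yield
\begin{equation}\label{en}
\|\zeta\|_X+k^{-1/2}\|\zeta\|_{L^\infty V\cap L^2H^2}\le C\big(\|G\|_{L^1L^2+L^2H^{-1}}+k^{-1/2}\|G\|_{L^2L^2}\big).
\end{equation}
Let $z_k$ solve \eqref{ZW} with the field $W+u_k$ and no source. It corresponds to $G=\one_\OO(W+u_k)$ above. As $\one_\OO$ is constant on $B$, we get
\begin{equation}\label{zk}
\|z_k\|_X+k^{-1/2}\|z_k\|_{L^\infty V\cap L^2H^2}\le C .
\end{equation}
The difference of the solutions for two points $a$ and $\tilde a$ corresponds to $G=(\one_\OO+Dz_k)(W(a)-W(\tilde a))$. So \eqref{en} and \eqref{zk} give the Lipschitz bound.

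\emph{The limit.} Write $\mathrm{Osc}(\sigma)$ for any field $k^\sigma\sum_j(p_j\cos\theta_j+q_j\sin\theta_j)$ whose amplitudes are bounded in $C_c^\infty(B'\times(t_1,3t_1))$. By \eqref{zk} and an integration by parts in $x$, $\iint z_k\cdot\mathrm{Osc}(1/2)\to0$. We have $u_k=k^{1/2}\sum\gamma_jd_j\cos\theta_j+\mathrm{Osc}(-1/2)$. Let $\psi$ be a smooth test function with values in $V$, and put
$$\eta_k=k^{-5/2}\sum_j\frac1{2|\xi_j|^4}\,\mathcal C\big(\gamma_j(\psi\cdot\xi_j)\,d_j(\cos\theta_j+\sin\theta_j)\big).$$
Since $(\partial_t-\Delta)(\cos\theta_j+\sin\theta_j)=2k^2|\xi_j|^2\sin\theta_j$, we find
$$(\partial_t-\Delta)\eta_k=k^{3/2}\sum_j\gamma_j(\psi\cdot\xi_j)d_j\sin\theta_j+\mathrm{Osc}(1/2)=-(\psi,\nabla)u_k-(u_k,\nabla)\psi+\mathrm{Osc}(1/2).$$
The field $\eta_k$ is divergence free, compactly supported and $O(k^{-1/2})$. Using \eqref{ipp} and then the equation of $z_k$ tested with $\eta_k$, we obtain
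$$\iint(Dz_k)u_k\cdot\psi=\iint z_k\cdot(\partial_t-\Delta)\eta_k+o(1)=\iint(\one_\OO+Dz_k)u_k\cdot\eta_k+o(1).$$
Now
$$u_k\otimes\eta_k=\sum_j\frac{\gamma_j^2}{4|\xi_j|^2}(\psi\cdot\xi_j)\,d_j\otimes d_j+R_k+O(k^{-1}),$$
where $R_k$ is a sum of terms with fixed smooth amplitudes and phases $\theta_j+\theta_l$, or $\theta_j-\theta_l$ with $j\ne l$. Their spatial frequencies are of order $k$, and $\|z_k\|_{L^2H^2}\le Ck^{1/2}$. So $R_k$ contributes $O(k^{-1/2})$. Also $\iint\one_\OO u_k\cdot\psi\to0$.

Thus every weak-$*$ limit of $z_k$ in $X$ solves \eqref{eff}, and by uniqueness the whole family converges. Near $t_1$ we have $u_k=0$, so $z_k$ is bounded in $Y$ there, by \eqref{zk} and Lemma \ref{stab}(b). Hence $z_k(t_1)$ converges in $H$.
\end{proof}

Approximate the functions $2|\xi_j|\sqrt{c_j}$ of \eqref{eff}, boundedly and a.e., by smooth functions $\gamma_j$, and for each approximation take $k$ large. Lemma \ref{waves} yields a uniformly Lipschitz sequence of maps whose values at $a^2$ tend to $\Psi_\delta(a^2)$. By Proposition \ref{transfer}, there are a field $u_k$ and a point $a^3$ such that $(a^3,\mathcal Z(w^3,0))$ is attainable, where $w^3=W(a^3)+u_k$.

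\subsection{Back to one scalar control and conclusion}

The field $\phi=w^3-S(a^3)$ lies in $Y$, is compactly supported in $B\times(t_1,3t_1)$, and is orthogonal to the rigid motions at every time. Hence $w^3$ is the strong solution of the Navier--Stokes equations on $(t_1,T)$ with initial state $a^3$ and force $f+F$, where
$$F=\phi_t-\Delta\phi+\nabla\cdot\big(w^3\otimes w^3-S(a^3)\otimes S(a^3)\big)\in L^2L^2 .$$
This force has the same support property. It is orthogonal to the rigid motions for a.e.\ $t$, since the tensor in parentheses is symmetric and compactly supported.

\begin{lem}\label{dense}
For a.e.\ $t$, the field $\PP F(t)$ lies in the closed subspace of $H$ spanned by the fields $\NN(u,\tilde u)+\NN(\tilde u,u)$, where $u$ and $\tilde u$ are elementary.
\end{lem}

\begin{proof}
Let $\psi\in H$ be orthogonal to these fields. Then $\langle D\psi,u\otimes\tilde u\rangle=0$ for all elementary $u$, $\tilde u$. By translation invariance, the same holds for a mollification $\psi_\sigma$ of $\psi$, in a slightly smaller ball. Take $u=U((x-x_0)/\rho)$ and $\tilde u=U((x-x_0)/\rho+y)$, and let $\rho\to0$. We get $G_{D\psi_\sigma(x_0)}\equiv0$, so $D\psi_\sigma(x_0)=0$ by Lemma \ref{elem}(b). Therefore $\psi$ is a rigid motion in $B$, and it is orthogonal to $F(t)$.
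\end{proof}

It follows that $\PP F$ is a limit in $L^2H$ of finite sums
$$F'=\sum_{j\ge1}\alpha_j(t)\big[\NN(u_j,\tilde u_j)+\NN(\tilde u_j,u_j)\big],\qquad\alpha_j\in C_c^\infty(t_1,3t_1),$$
with $u_j$ and $\tilde u_j$ elementary. Consider the maps $w(t_1)\mapsto z(t_1)$ defined by the cascade system on $(t_1,T)$ with force $f+F'$ and no control. By Lemma \ref{stab} and \eqref{lip}, they are uniformly Lipschitz near $a^3$, and their values at $a^3$ tend to $\mathcal Z(w^3,0)$. Proposition \ref{transfer} gives one such sum $F'$ and a strong solution $w^4$ with force $f+F'$ for which $(a^4,\mathcal Z(w^4,0))$ is attainable, where $a^4=w^4(t_1)$.

Let $\chi_0\in C_c^\infty(t_1,3t_1)$ equal $1$ on the supports of the $\alpha_j$. For $m\in\mathbb N$ put
$$u^m=\sqrt2\sum_j\cos(jmt)\,\big(\chi_0u_j-\alpha_j\tilde u_j\big).$$
By \eqref{pol}, $(\partial_t+A)u^m=\PP(v^m\ee)$ for a scalar control $v^m$. The sequence $u^m$ is bounded in $L^\infty C^1$ and tends weakly to $0$. By Lemma \ref{elem}(a), there is a fixed scalar control $\bar v$ such that
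$$\NN(u^m,u^m)\rightharpoonup\sum_j\big[\chi_0^2\NN(u_j,u_j)+\alpha_j^2\NN(\tilde u_j,\tilde u_j)\big]-F'=\PP(\bar v\ee)-F'\quad\text{in }L^2H .$$
Let $r^m$ solve, with $r^m(t_1)=0$,
$$r^m_t+Ar^m=\PP(\bar v\ee)-F'-\NN(u^m,u^m)-\NN(u^m,w^4)-\NN(w^4,u^m).$$
The right-hand side tends weakly to $0$ in $L^2H$. So $r^m$ is bounded in $Y$ and tends to $0$ in $L^4V$. The field $w^4+u^m+r^m$ is bounded in $Z$. It solves the Navier--Stokes equations with force $f+(\bar v+v^m)\ee$ up to the error
$$\NN(w^4+u^m,r^m)+\NN(r^m,w^4+u^m+r^m),$$
which tends to $0$ in $L^2L^2$ by \eqref{bil}.

By Lemma \ref{stab}(a), for large $m$ the control $\bar v+v^m$ produces a strong solution from every initial state in a fixed ball centred at $a^4$. By \eqref{lip}, the associated maps $\Psi_m:w(t_1)\mapsto z(t_1)$ are uniformly Lipschitz on this ball. The solutions that start from $a^4$ are bounded in $Z$ and converge weakly to $w^4$. The corresponding adjoint states are bounded in $Y$, hence relatively compact in $L^4V\cap C^0H$. We can therefore pass to the limit in \eqref{ZW}, and $\Psi_m(a^4)\to\mathcal Z(w^4,0)$.

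A last application of Proposition \ref{transfer} gives $m$ and $a$ such that $(a,\Psi_m(a))$ is attainable. On $(0,t_1)$ use the control provided by \eqref{exact}, and on $(t_1,T)$ use $\bar v+v^m$. The resulting function $v\in L^2(\omega\times(0,T))$ yields a strong solution $(w,z)$ of \eqref{cascade} with $z_{|t=0}=0$. This proves Theorem \ref{main}. \qed

\end{document}
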